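\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\cE}{\mathcal{E}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{\huge\textbf{Ergodic Quantum Processes\\ via the Norm Diameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\gamma_\omega$ be a random bounded positive faithful operator on the separable predual of a von Neumann algebra $M$, and let $T$ be an ergodic automorphism of the underlying probability space. For finite $M$, Nelson and Roon proved that the normalized output of $\gamma_{T^n\omega}\circ\cdots\circ\gamma_{T^m\omega}$ converges, as $m\to-\infty$, to a random state that does not depend on the input. Their hypothesis is that, with positive probability, some such composition strictly contracts Hennion's metric. We deduce this theorem from the identity $(u-\delta v)-(v-\delta u)=(1+\delta)(u-v)$ and the definition of ergodicity. No contraction theorem, ergodic theorem, or trace is needed. The pointwise ergodic theorem then gives the same exponential rate as in their work. The dual theorem for normal maps on $M$ and the clustering of locally normal states follow as applications.
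\end{abstract}

\section*{Introduction}

An open quantum system in a disordered environment evolves by a sequence of random positive maps, and a basic question is whether it forgets its initial state. Movassagh and Schenker \cite{MS} answered this for ergodic sequences of maps on matrix algebras, building on the work of Hennion \cite{Hen} on products of nonnegative matrices. Nelson and Roon \cite{NR} extended the answer to finite von Neumann algebras. The aim of this note is a short and elementary proof of their theorem.

Let $M$ be a von Neumann algebra with normal state space $S\subset M_*$. A positive faithful map $\gamma$ on $M_*$ acts on $S$ by $\gamma\cdot x:=\gamma(x)/\|\gamma(x)\|$. Writing $m(x,y):=\max\{\lambda\colon \lambda y\le x\}$, \emph{Hennion's metric} and the associated contraction constant are
\begin{equation}\label{eqn:d}
    d(x,y):=\frac{1-m(x,y)m(y,x)}{1+m(x,y)m(y,x)},
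    \qquad\qquad
    c(\gamma):=\sup_{\substack{x,y\in S\\ x\neq y}}\frac{d(\gamma\cdot x,\gamma\cdot y)}{d(x,y)}.
\end{equation}
Throughout, $T$ is an ergodic automorphism of a probability space $(\Omega,\P)$. The main result is the following, which for $M_*=L^1(M,\tau)$ is the first main theorem of \cite{NR}.

\begin{thmx}[{Theorem~\ref{thm:main} and Proposition~\ref{prop:rate}}]\label{thmx:A}
Suppose $M_*$ is separable and $\gamma_\omega$ is a bounded positive faithful random linear operator on $M_*$. Put $\Gamma_{n,m}(\omega):=\gamma_{T^n\omega}\circ\gamma_{T^{n-1}\omega}\circ\cdots\circ\gamma_{T^m\omega}$, and assume
\[
    \P[\exists\, n\geq m\colon c(\Gamma_{n,m})<1]>0.
\]
Then there are random states $X_n=X_0\circ T^n$ such that, almost surely and for all $n\in\Z$, one has $\gamma_{T^{n+1}\omega}\cdot X_n(\omega)=X_{n+1}(\omega)$ and
\[
    \lim_{m\to-\infty}\ \sup_{x\in S}\|\Gamma_{n,m}\cdot x-X_n\|=0.
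\]
The convergence is exponentially fast, at a deterministic rate.
\end{thmx}

The proof in \cite{NR} takes place in the metric space $(S,d)$. It establishes a cross-ratio formula for $d$, the completeness of $(S,d)$, and the fact that $c(\gamma)$ is the $d$-diameter of $\gamma\cdot S$, and then it applies Kingman's subadditive ergodic theorem. Since $d=\tanh(\theta/2)$ for Hilbert's projective metric $\theta$, one can abbreviate this by quoting the Birkhoff--Hopf contraction theorem \cite{Bir,Hop,EN}, but the work is then done in the proof of that theorem.

We work with the norm instead. Let $\Delta(\gamma)$ and $h(\gamma)$ be the diameters of $\gamma\cdot S$ for the norm and for $d$, respectively. Our only tool is the inequality
\begin{equation}\label{eqn:key}
    \Delta(\alpha\circ\beta)\le\Delta(\alpha)\,h(\beta),
\end{equation}
which is proved from the definitions in a few lines (Lemma~\ref{lem:key}). The idea is to scale two outputs $u,v$ of $\beta$ so that they become states \emph{after} $\alpha$ is applied. This removes the nonlinearity of the action of $\alpha$, and the fraction $\frac{1-\delta}{1+\delta}$ defining $d$ appears on comparing $u-\delta v$ with $v-\delta u$. By ergodicity, the past of the process contains infinitely many blocks with $h\le q<1$. By \eqref{eqn:key}, each of them shrinks the nested sets $\Gamma_{n,m}\cdot S$ by the factor $q$, and convergence follows. Not even the triangle inequality for $d$ is used.

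Norm estimates have been used for related problems. For channels, which preserve the mass $x(1)$, the number $\Delta/2$ is Dobrushin's coefficient and is submultiplicative. Pathirana \cite{Pat} uses it for ergodic channels on matrix algebras. Souissi and Barhoumi \cite{SB} use it for deterministic channels on von Neumann algebras, with the same nested-images argument as below. The maps in Theorem~\ref{thmx:A} need not preserve mass, and for them submultiplicativity fails (Remark~\ref{rmk:dobrushin}). For such maps on spaces of measures, Bansaye, Cloez, and Gabriel \cite{BCG} and Ligonni\`ere \cite{Lig} obtain product bounds like \eqref{eqn:product} under generalized Doeblin conditions. They pass through auxiliary Markov operators depending on the terminal time, which we do not need.

We do not claim that \eqref{eqn:key} is new as an inequality. For $\alpha=\id$ it amounts to the comparison $\|x-y\|\le 2d(x,y)$ of \cite{Hen,MS,NR}, of which \cite{RKW} contains a version for general bases of cones. Read dually, it is a non-sharp form of Hopf's oscillation inequality \cite{Hop}. The device of subtracting a common part of two states is Doeblin's. What this note contributes is the direct proof of \eqref{eqn:key}, and the observation that it replaces both the geometry of $(S,d)$ and the subadditive ergodic theorem.

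The second main theorem of \cite{NR} follows by duality, as it does there.

\begin{thmx}[{Theorem~\ref{thm:dual}}]\label{thmx:B}
Suppose $M_*$ is separable and $\phi_\omega$ is a normal positive random linear operator on $M$ with $\phi_\omega(1)$ invertible. Put $\Phi_{n,m}(\omega):=\phi_{T^n\omega}\circ\cdots\circ\phi_{T^m\omega}$, and assume $\P[\exists\, n\geq m\colon c((\Phi_{n,m})_*)<1]>0$. Then there are random states $Y_m$ such that, almost surely and for all $m\in\Z$ and $a\in M$,
\[
    \lim_{n\to\infty}\big\|\Phi_{n,m}(1)^{-\frac12}\Phi_{n,m}(a)\Phi_{n,m}(1)^{-\frac12}-Y_m(a)1\big\|=0.
\]
\end{thmx}

In Section~\ref{sec:states} we also recover the application of these theorems to exponential clustering on spin chains (Theorem~\ref{thm:clustering}). We take the generating map to be completely positive. It is only assumed positive in \cite{NR}, but Example~\ref{exmp:cp} shows that the construction then need not produce a state.

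\tableofcontents

\section{Preliminaries}\label{sec:prelims}

\subsection{Von Neumann algebras}

All von Neumann algebras below have separable predual. The positive cone $M_*^+$ is norm closed, and $\|x\|=x(1)$ for $x\in M_*^+$. Hence $S=\{x\in M_*^+\colon x(1)=1\}$ is complete and separable in the norm. In the setting of \cite{NR}, one identifies $x\in L^1(M,\tau)$ with $\tau(x\,\cdot\,)\in M_*$, so that our $\|x\|$ and $x(1)$ are $\|x\|_1$ and $\tau(x)$.

Call a linear map $\gamma$ on $M_*$ \textbf{admissible} if it is bounded, positive, and faithful; the last two conditions say that it maps $M_*^+\setminus\{0\}$ into itself. Its action $x\mapsto\gamma\cdot x$ on $S$ is then norm continuous. Compositions of admissible maps are admissible, and $(\alpha\circ\beta)\cdot x=\alpha\cdot(\beta\cdot x)$.

\subsection{Probability theory}

The automorphism $T$ is a bimeasurable measure preserving bijection, and ergodicity means that $T$-invariant events have probability $0$ or $1$. For the rate of convergence only, we use Birkhoff's pointwise ergodic theorem \cite[Theorem 1.14]{Wal}: if $g\in L^1(\Omega,\P)$, then $\frac1n\sum_{j=0}^{n-1}g\circ T^j\to\E[g]$ almost surely.

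A \textbf{random linear operator} on $M_*$ is a family of linear maps $\gamma_\omega$ such that $\omega\mapsto\gamma_\omega(x)(a)$ is measurable for all $x\in M_*$ and $a\in M$. A family of normal maps between von Neumann algebras is called random if its preduals satisfy the same condition. Properties such as linearity and admissibility need only hold almost surely. After discarding a $T$-invariant null set, we may and do assume that they hold for every $\omega$.

By separability, the Borel $\sigma$-algebra of $M_*$ is generated by the evaluations $x\mapsto x(a)$, so $\omega\mapsto\gamma_\omega(x)$ is Borel measurable. If $\gamma_\omega$ is bounded, then so is $\omega\mapsto\gamma_\omega(x_\omega)$ for any random variable $x_\omega\in M_*$, because $x_\omega$ is a pointwise limit of countably valued random variables. Thus bounded random linear operators can be composed.

\section{Diameters in the Normal State Space}\label{sec:diam}

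Let $x,y\in M_*^+$ be non-zero. The maximum defining $m(x,y)$ exists and lies in $[0,\|x\|/\|y\|]$, since $M_*^+$ is closed. So $m(x,y)m(y,x)\in[0,1]$, and this product is unchanged when $x$ and $y$ are multiplied by positive scalars. Thus \eqref{eqn:d} defines $d(x,y)\in[0,1]$ for all such $x,y$, with the same invariance.

\begin{define}
For an admissible map $\gamma$, set
\[
    \Delta(\gamma):=\sup_{x,y\in S}\|\gamma\cdot x-\gamma\cdot y\|\in[0,2],
    \qquad\qquad
    h(\gamma):=\sup_{x,y\in S}d(\gamma\cdot x,\gamma\cdot y)\in[0,1].
\]
\end{define}

Since $d\le1$, we have $h(\gamma)\le c(\gamma)$. It therefore suffices to prove Theorems~\ref{thmx:A} and~\ref{thmx:B} with $h$ in place of $c$.

\begin{lem}\label{lem:key}
If $\alpha,\beta$ are admissible, then $\Delta(\alpha\circ\beta)\le\Delta(\alpha)h(\beta)$. Consequently, for admissible $\beta_1,\dots,\beta_p$,
\begin{equation}\label{eqn:product}
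    \Delta(\beta_1\circ\cdots\circ\beta_p)\le 2\,h(\beta_1)\cdots h(\beta_p).
\end{equation}
\end{lem}
\begin{proof}
Given $x,y\in S$, let $u,v$ be the positive multiples of $\beta(x),\beta(y)$ for which $\alpha(u),\alpha(v)$ are states. These states are $(\alpha\circ\beta)\cdot x$ and $(\alpha\circ\beta)\cdot y$. Applying $\alpha$ to $m(u,v)v\le u$ and evaluating at $1$ gives $m(u,v)\le1$, and likewise $m(v,u)\le1$. So both numbers are at least their product $\delta$, which means
\[
    u-\delta v\geq0\qquad\text{and}\qquad v-\delta u\geq0.
\]
The images of these two elements under $\alpha$ take the value $1-\delta$ at $1$, so they lie in $(1-\delta)(\alpha\cdot S)$. Hence
\[
    (1+\delta)\|\alpha(u)-\alpha(v)\|=\|\alpha(u-\delta v)-\alpha(v-\delta u)\|\le(1-\delta)\Delta(\alpha).
\]
As $\frac{1-\delta}{1+\delta}=d(u,v)=d(\beta\cdot x,\beta\cdot y)\le h(\beta)$, the first claim follows. The second follows by induction, starting from $\Delta(\id)\le2$.
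\end{proof}

\begin{rmk}\label{rmk:dobrushin}
One cannot replace $h(\beta)$ by $\Delta(\beta)/2$ in the lemma. On $\mathbb{C}^2$, take $\beta(s,t)=(s+t,t)$ and $\alpha(s,t)=(s,3t)$. Then $\Delta(\alpha)=2$ and $\Delta(\beta)=1$, while $\Delta(\alpha\circ\beta)=3/2$.\hfill$\blacksquare$
\end{rmk}

\begin{lem}\label{lem:measurable}
If $\gamma_\omega$ is an admissible random linear operator, then $\omega\mapsto h(\gamma_\omega)$ is measurable.
\end{lem}
\begin{proof}
The condition $m(x,y)\geq\lambda$ says $x-\lambda y\in M_*^+$, so it defines a closed subset of $S\times S$. Thus $m$ is upper semicontinuous and $d$ is lower semicontinuous in norm. The supremum defining $h$ may therefore be taken over a fixed countable dense subset of $S\times S$.
\end{proof}

\section{Ergodic Quantum Processes}\label{sec:EQP}

Let $\gamma_\omega$ be an admissible random linear operator on $M_*$. The \textbf{ergodic quantum process} generated by $\gamma_\omega$ and $T$ is the family
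\[
    \Gamma_{n,m}(\omega):=\gamma_{T^n\omega}\circ\gamma_{T^{n-1}\omega}\circ\cdots\circ\gamma_{T^m\omega},\qquad\qquad n\geq m.
\]
Note that $\Gamma_{n,m}(T\omega)=\Gamma_{n+1,m+1}(\omega)$. Our hypothesis is
\begin{equation}\label{eqn:H}\tag{H}
    \P[\exists\, n\geq m\colon h(\Gamma_{n,m})<1]>0.
\end{equation}

\subsection{Convergence properties}

\begin{thm}[{Theorem~\ref{thmx:A}}]\label{thm:main}
Assume \eqref{eqn:H}. There are random variables $X_n\colon\Omega\to S$, $n\in\Z$, such that the following hold almost surely for all $n$. One has $\Delta(\Gamma_{n,m})\to0$ as $m\to-\infty$, and
\begin{equation}\label{eqn:bound}
    \sup_{x\in S}\|\Gamma_{n,m}\cdot x-X_n\|\le\Delta(\Gamma_{n,m})\qquad\qquad\forall m\le n.
\end{equation}
Moreover, $\gamma_{T^{n+1}\omega}\cdot X_n(\omega)=X_{n+1}(\omega)$ and $X_n(T^{\pm1}\omega)=X_{n\pm1}(\omega)$.
\end{thm}
\begin{proof}
By countable subadditivity and the invariance of $\P$, there are $L\geq1$ and $q\in(0,1)$ such that the events
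\[
    G_j:=[h(\Gamma_{j+L-1,j})\le q]=T^{-j}G_0,\qquad\qquad j\in\Z,
\]
have positive probability. Let $\Omega_0:=\bigcap_{N\geq1}\bigcup_{j\le-N}G_j$ be the event that $G_j$ occurs for infinitely many $j<0$. It is $T$-invariant, and $\P[\Omega_0]\geq\P[G_0]>0$ by continuity from above. Hence $\P[\Omega_0]=1$.

Fix $\omega\in\Omega_0$, $n\in\Z$, and $p\geq1$. For all sufficiently negative $m$, the composition $\Gamma_{n,m}$ contains $p$ disjoint blocks with $h\le q$. All other factors have $h\le1$, so \eqref{eqn:product} gives $\Delta(\Gamma_{n,m})\le2q^p$. Thus $\Delta(\Gamma_{n,m})\to0$.

Choose a state $x_0$, independent of $\omega$. For $k\le m$ we have $\Gamma_{n,k}\cdot x_0\in\Gamma_{n,m}\cdot S$, and so
\[
    \|\Gamma_{n,m}\cdot x-\Gamma_{n,k}\cdot x_0\|\le\Delta(\Gamma_{n,m})\qquad\qquad\forall x\in S.
\]
Therefore $\Gamma_{n,k}\cdot x_0$ is norm Cauchy as $k\to-\infty$, and its limit $X_n(\omega)\in S$ satisfies \eqref{eqn:bound}. Set $X_n:=x_0$ off $\Omega_0$. Then $X_n$ is measurable, as a pointwise limit of measurable functions. The last two relations follow by letting $k\to-\infty$ in
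\[
    \gamma_{T^{n+1}\omega}\cdot(\Gamma_{n,k}(\omega)\cdot x_0)=\Gamma_{n+1,k}(\omega)\cdot x_0
    \qquad\text{and}\qquad
    \Gamma_{n,k}(T^{\pm1}\omega)\cdot x_0=\Gamma_{n\pm1,k\pm1}(\omega)\cdot x_0.\qedhere
\]
\end{proof}

\subsection{Diameter asymptotics}

By \eqref{eqn:bound}, the rate of convergence is governed by $\Delta(\Gamma_{n,m})$. Define
\[
    C:=\inf_{L\geq1}\exp\Big(\frac1L\,\E[\log h(\Gamma_{L-1,0})]\Big),
\]
where $\log0=-\infty$. Since $h\le1$, hypothesis \eqref{eqn:H} gives $C\in[0,1)$. The rate constant of \cite[Section 4.1]{NR} is the same expression with $c$ in place of $h$. As $h\le c$, the next result gives every rate $\kappa$ obtained there.

\begin{prop}\label{prop:rate}
Assume \eqref{eqn:H} and let $\kappa\in(C,1)$. There is a random variable $D\colon\Omega\to[0,\infty)$ such that, almost surely,
\[
    \Delta(\Gamma_{n,m}(\omega))\le D(T^k\omega)\,\kappa^{n-m+1}\qquad\qquad\text{whenever }m\le k\le n.
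\]
\end{prop}
\begin{proof}
By shifting, we may take $k=0$. Choose $L$ with $\E[\log h(\Gamma_{L-1,0})]<L\log\kappa$. By monotone convergence, there is $\epsilon\in(0,1)$ such that $f:=\max\{h(\Gamma_{L-1,0}),\epsilon\}$ satisfies $\E[\log(\kappa^{-L}f)]<0$. The pointwise ergodic theorem, for $T$ and for $T^{-1}$, shows that the forward and backward ergodic sums of $\log(\kappa^{-L}f)$ tend to $-\infty$ almost surely. Hence
\[
    R:=\sup_{m\le0\le n}\ \prod_{j=m}^n(\kappa^{-L}f\circ T^j)
\]
is almost surely finite.

The intervals $[j,j+L-1]\subset[m,n]$ with $j$ in a given residue class modulo $L$ are disjoint. So \eqref{eqn:product} bounds $\Delta(\Gamma_{n,m})$ by twice the product of $f\circ T^j$ over those $j$, an empty product being $1$. Multiplying these $L$ bounds and using $f\geq\epsilon$, we obtain
\[
    \Delta(\Gamma_{n,m})^L\le2^L\prod_{j=m}^{n-L+1}f\circ T^j\le(2/\epsilon)^L\prod_{j=m}^{n}f\circ T^j\le(2/\epsilon)^LR\,\kappa^{L(n-m+1)}.
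\]
Take $D:=2R^{1/L}/\epsilon$ where $R$ is finite, and $D:=0$ elsewhere.
\end{proof}

This completes the proof of Theorem~\ref{thmx:A}. The remaining results are deduced from it along the lines of \cite{NR}.

\subsection{Processes of normal maps}

If $\Phi$ is a normal positive map on $M$ with $\Phi(1)$ invertible, then $\Phi(1)\geq\epsilon1$ for some $\epsilon>0$. It follows that $\Phi_*$ is admissible, and that such maps are closed under composition.

\begin{lem}\label{lem:dual}
Let $\Phi$ be such a map and put $b:=\Phi(1)^{-1/2}$. For all $Y\in S$ and $a\in M$,
\[
    \|b\Phi(a)b-Y(a)1\|\le2\|a\|\sup_{y\in S}\|\Phi_*\cdot y-Y\|.
\]
\end{lem}
\begin{proof}
For $x\in S$, the functional $a\mapsto x(b\Phi(a)b)$ is a state. It is also the image under $\Phi_*$ of the positive functional $x(b\,\cdot\,b)$, so it belongs to $\Phi_*\cdot S$. Hence $z:=b\Phi(a)b-Y(a)1$ satisfies $|x(z)|\le\|a\|\sup_{y\in S}\|\Phi_*\cdot y-Y\|$. Finally, $\|z\|\le2\sup_{x\in S}|x(z)|$, as one sees from the real and imaginary parts of $z$.
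\end{proof}

\begin{thm}[{Theorem~\ref{thmx:B}}]\label{thm:dual}
Let $\phi_\omega$ be a normal positive random linear operator on $M$ with $\phi_\omega(1)$ invertible, put $\Phi_{n,m}(\omega):=\phi_{T^n\omega}\circ\cdots\circ\phi_{T^m\omega}$, and assume $\P[\exists\, n\geq m\colon h((\Phi_{n,m})_*)<1]>0$. There are random variables $Y_m\colon\Omega\to S$ and $D\colon\Omega\to[0,\infty)$ and a constant $\kappa\in(0,1)$ such that, almost surely, for all $n\geq m$ and $a\in M$,
\[
    \big\|\Phi_{n,m}(1)^{-\frac12}\Phi_{n,m}(a)\Phi_{n,m}(1)^{-\frac12}-Y_m(a)1\big\|\le2(D\circ T^m)\,\kappa^{n-m+1}\|a\|.
\]
Moreover, $(\phi_{T^{m-1}\omega})_*\cdot Y_m(\omega)=Y_{m-1}(\omega)$ and $Y_m(T^{\pm1}\omega)=Y_{m\pm1}(\omega)$ almost surely.
\end{thm}
\begin{proof}
The process $\Gamma$ generated by $(\phi_\omega)_*$ and $T^{-1}$ satisfies $\Gamma_{-m,-n}=(\Phi_{n,m})_*$, and hence \eqref{eqn:H}. Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:rate} to it, set $Y_m:=X_{-m}$, and use Lemma~\ref{lem:dual}.
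\end{proof}

\begin{rmk}
In the body of \cite{NR}, the hypothesis on a composition $\Phi$ of normal maps is phrased as $\eta x_0(a)1\le\Phi(a)\le\eta^{-1}x_0(a)1$ for all $a\geq0$, with $x_0\in S$ and $\eta\in(0,1]$. This form is covered too. It gives $\eta x_0\le\Phi_*(x)\le\eta^{-1}x_0$ for all $x\in S$, so that $h(\Phi_*)\le\frac{1-\eta^4}{1+\eta^4}<1$.\hfill$\blacksquare$
\end{rmk}

\section{Application to Locally Normal States}\label{sec:states}

For a finite set $\Lambda\subset\Z$, let $M_\Lambda$ be the von Neumann tensor product of copies of $M$ indexed by $\Lambda$. Let $\A_\Z$ be the C*-inductive limit of these algebras, and let $\sigma_k$ be translation by $k$ on $\A_\Z$. A state on $\A_\Z$ is \textbf{locally normal} if it is normal on every $M_\Lambda$.

We recall the construction of \cite[Section 5]{NR}, which is modelled on \cite{FNW}. Let $W$ be a second von Neumann algebra, and let $\cE_\omega\colon M\bar\otimes W\to W$ be a normal unital completely positive random linear operator. Define normal unital completely positive maps $\cE_\omega^{[m,n]}\colon M_{[m,n]}\bar\otimes W\to W$ by
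\[
    \cE_\omega^{[n,n]}:=\cE_{T^n\omega},\qquad\qquad\cE_\omega^{[m,n]}:=\cE_{T^m\omega}\circ(\id_M\otimes\cE_\omega^{[m+1,n]}).
\]
Put $\phi_\omega(w):=\cE_\omega(1\otimes w)$, and let $\Gamma_{n,m}$ be the process on $W_*$ generated by $(\phi_\omega)_*$ and $T$. Suppressing $\omega$, the definitions give
\begin{equation}\label{eqn:split}
    \cE^{[m,n]}(1\otimes w)=\Gamma_{n,m}^*(w),\qquad\qquad
    \cE^{[p,n]}(a\otimes z)=\cE^{[p,m-1]}\big(a\otimes\cE^{[m,n]}(z)\big)
\end{equation}
for $p<m\le n$, $w\in W$, $a\in M_{[p,m-1]}$, and $z\in M_{[m,n]}\bar\otimes W$.

\begin{thm}\label{thm:clustering}
Suppose this process satisfies \eqref{eqn:H}, and let $\kappa$ and $D$ be as in Proposition~\ref{prop:rate}. There are locally normal states $\Psi_\omega$ on $\A_\Z$, with $\omega\mapsto\Psi_\omega(a)$ measurable for every $a\in\A_\Z$, such that almost surely:
\begin{enumerate}[label=(\arabic*)]
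    \item $\Psi_\omega\circ\sigma_k=\Psi_{T^k\omega}$ for all $k\in\Z$;
    \item $\|\cE_\omega^{[-N,N]}(a\otimes1)-\Psi_\omega(a)1\|\to0$ as $N\to\infty$, for all finite $\Lambda$ and $a\in M_\Lambda$;
    \item for all $k\in\Z$ and non-empty finite sets $\Lambda\subset(-\infty,k-1]$ and $\Pi\subset[k+1,\infty)$,
    \[
        |\Psi_\omega(ab)-\Psi_\omega(a)\Psi_\omega(b)|\le2D(T^k\omega)\,\kappa^{\dist(\Lambda,\Pi)-1}\|a\|\|b\|\qquad\forall a\in M_\Lambda,\ b\in M_\Pi.
    \]
\end{enumerate}
\end{thm}
\begin{proof}
Let $X_n$ be the random states on $W$ from Theorem~\ref{thm:main}, and work on an invariant event of probability one where that theorem and Proposition~\ref{prop:rate} apply. As $\phi_\omega$ is unital, $X_{m-1}\circ\Gamma_{n,m}^*=X_n$. Together with \eqref{eqn:split}, this shows that
\[
    \Psi(a):=X_{m-1}\big(\cE^{[m,n]}(a\otimes1)\big),\qquad\qquad a\in M_{[m,n]},
\]
does not change when $[m,n]$ is enlarged. These normal states therefore extend to a locally normal state on $\A_\Z$, and (1) follows from $X_n\circ T^k=X_{n+k}$.

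For $a=a_m\otimes\cdots\otimes a_n$, one obtains $\Psi_\omega(a)$ by successively applying to $X_{m-1}(\omega)$ the preduals of the maps $w\mapsto\cE_{T^j\omega}(a_j\otimes w)$, and evaluating at $1$. So it is measurable. By Kaplansky's density theorem and separability of the predual, every element of $M_{[m,n]}$ is the weak* limit of a sequence of sums of such tensors. Measurability thus extends to $M_{[m,n]}$ by normality, and to $\A_\Z$ by norm density.

Lemma~\ref{lem:dual} and \eqref{eqn:bound} give
\begin{equation}\label{eqn:gap}
    \|\Gamma_{n,m}^*(w)-X_n(w)1\|\le2\Delta(\Gamma_{n,m})\|w\|\qquad\qquad\forall w\in W.
\end{equation}
For $a\in M_{[m,n]}$ and large $N$ we have $\cE^{[-N,N]}(a\otimes1)=\Gamma_{m-1,-N}^*(\cE^{[m,n]}(a\otimes1))$, so \eqref{eqn:gap} yields (2).

For (3), let $[p,m-1]$ and $[n+1,r]$ be the smallest intervals containing $\Lambda$ and $\Pi$. Then $m\le k\le n$ and $n-m+1=\dist(\Lambda,\Pi)-1$. Put $w:=\cE^{[n+1,r]}(b\otimes1)$, so that $\|w\|\le\|b\|$ and $\Psi(b)=X_n(w)$. By \eqref{eqn:split},
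\[
    \Psi(ab)-\Psi(a)\Psi(b)=X_{p-1}\Big(\cE^{[p,m-1]}\big(a\otimes[\Gamma_{n,m}^*(w)-X_n(w)1]\big)\Big).
\]
Since $X_{p-1}\circ\cE^{[p,m-1]}$ is a state, (3) follows from \eqref{eqn:gap} and Proposition~\ref{prop:rate}.
\end{proof}

\begin{exmp}\label{exmp:cp}
Complete positivity cannot be weakened to positivity. Let $W=\M_2$ and $M=\M_2\otimes\M_2$. Let $\rho$ be the vector state of $(e_1\otimes e_1+e_2\otimes e_2)/\sqrt2$ on $\M_2\otimes\M_2$, and let $t$ be the transpose on $\M_2$. The non-random map
\[
    \cE(a\otimes b\otimes w):=\rho(b\otimes w)\,t(a)
\]
is unital and positive, being a slice map followed by $t$. Here $\phi(w)=\rho(1\otimes w)1$, so $c(\phi_*)=0$. For all $N\geq1$, the map $\cE^{[-N,N]}(\,\cdot\otimes1)$ sends $(1\otimes b)\otimes(a\otimes1)\in M_{[0,1]}$ to $\rho(b\otimes t(a))1$. Now $F=\sum_{i,j}e_{ij}\otimes e_{ji}$ is a self-adjoint unitary with $\rho((\id\otimes t)(F))=2$. Hence the limit in (2) takes the value $-1$ on the positive element $1\otimes(1-F)\otimes1$ of $M_{[0,1]}$, and is not a state.\hfill$\blacksquare$
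\end{exmp}

\end{document}
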